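\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\ba}{\mathbf a}
\newcommand{\dimH}{\dim_{\mathrm H}}

\begin{document}

\title[The exceptional set for small non-integer powers]{The exceptional set for the pair correlation of small non-integer powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<\theta<1$. We show that the set of $\alpha$ for which $\alpha n^\theta \bmod 1$ fails to have Poissonian pair correlation has Hausdorff dimension less than $4/5$, and at most $\theta/(1+\theta)$ if $\theta\le 1/2$. On the Lindel\"of hypothesis the latter bound holds for all $\theta<1$. The proof applies to a class of sequences in which $\theta/(1+\theta)$ is best possible.
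\end{abstract}
\maketitle

\section{Introduction}

Among $N$ independent uniform points on $\R/\Z$, about $2sN$ ordered pairs lie within distance $s/N$ of each other. Accordingly, for a real sequence $\ba=(a_n)$ and $\alpha\in\R$, the dilate $(\alpha a_n)$ is said to have \emph{Poissonian pair correlation} if
\begin{equation}\label{ppc}
\lim_{N\to\infty}\frac1N\#\Big\{1\le x\ne y\le N:\ \|\alpha(a_x-a_y)\|\le\frac sN\Big\}=2s
\end{equation}
for every $s>0$, where $\|\cdot\|$ is the distance to the nearest integer. Let $\cX(\ba)$ be the set of $\alpha$ for which this fails. For $a_n=n^\theta$ we denote it by $\cX_\theta$.

The set $\cX_\theta$ has Lebesgue measure zero for every $\theta>0$ other than $1$. This is due to Rudnick and Sarnak \cite{RSa} for integers $\theta\ge2$, to Aistleitner, El-Baz and Munsch \cite{AEM} for the other $\theta>1$, and to Rudnick and Technau \cite{RT} for $0<\theta<1$. In the last range much more is expected: conjecturally $\cX_\theta=\{0\}$ unless $\theta=1/2$, where the perfect squares produce exceptions (see \cite{RSh}). Lutsko, Sourmelidis and Technau \cite{LST} proved this for $\theta<14/41$, Radziwi\l\l{} and Shubin \cite{RSh} for $\theta<43/117$, and Wang \cite{Wang} for $\theta<77/208$. Shubin \cite{Shubin} studies fixed $\alpha$ and random $\theta$.

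For integers $d\ge2$, Aistleitner, Larcher and Lewko \cite{ALL} showed that $\dimH\cX_d\le (d+2)/(d+3)$. We know of no earlier bound for the Hausdorff dimension when $77/208\le\theta<1$. Our main result gives one in the whole range of the Rudnick--Technau theorem. Put
\[
\kappa(\theta)=\begin{cases}\theta,&0<\theta\le 1/2,\\ 3\theta-1,&1/2\le\theta\le3/4,\\ (7\theta+1)/5,&3/4\le\theta<1.\end{cases}
\]

\begin{thm}\label{main}
For every $\theta\in(0,1)$,
\[
\dimH\cX_\theta\le\frac{\kappa(\theta)}{1+\theta}<\frac45 .
\]
If the Lindel\"of hypothesis holds, then $\dimH\cX_\theta\le\theta/(1+\theta)<1/2$ for every $\theta\in(0,1)$.
\end{thm}

Thus the dimension is at most $1/3$ for $\theta\le1/2$. For $\theta\le2/3$ it is at most $3/5<\log2/\log3$, so \eqref{ppc} holds for almost every $\alpha$ in the middle-third Cantor set, with respect to its natural measure. The Lindel\"of hypothesis follows from the Riemann hypothesis, a proof of which was announced in November 2026 (as reported in \cite[\S6]{Pav}). We have not examined that proof, and keep the hypothesis explicit.

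A heuristic comparison explains the exponents. The count in \eqref{ppc} varies with $\alpha$ on the scale $N^{-1-\theta}$, so a variance of size $N^{-v}$ corresponds to dimension $1-v/(1+\theta)$. The variance bound in \cite{RT} has $v=1-\theta-o(1)$, which corresponds to $2\theta/(1+\theta)$. The value $\theta/(1+\theta)$ corresponds to $v=1$, the variance of independent points.

We do not prove the conjecture, nor that $\cX_\theta$ has dimension zero, and Theorem~\ref{main} adds nothing for $\theta<77/208$. We can, however, show that the properties of $n^\theta$ which we use cannot give an exponent below $\theta/(1+\theta)$. Write $e(z)=e^{2\pi iz}$ and
\[
\cE_N(\xi)=\sum_{n\le N}e(\xi a_n).
\]
Call $\ba$ \emph{$\theta$-regular} if $a_n\ll n^\theta$ and there is $\delta\in(0,1/3]$ such that, for all $N\ge1$, $C\geq1$ and $\epsilon>0$,
\begin{gather}
\sum_{1\le x\ne y\le N}(1+N|a_x-a_y|)^{-2}\ll N^{1-\delta},\label{R1}\\
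\xi\,|\cE_N(\xi)|^2\ll N^{2-\delta}\qquad(0<\xi\le2N^{1/3}),\label{R2}\\
\int_{N^{1/3}}^{CN}|\cE_N(\xi)|^4\,d\xi\ll_{C,\epsilon}N^{3+\epsilon}.\label{R3}
\end{gather}

\begin{thm}\label{general}
Let $\theta\in(0,1)$.
\begin{enumerate}
\item[(i)] Both bounds of Theorem~\ref{main} hold for $\cX(\ba)$ whenever $\ba$ is $\theta$-regular.
\item[(ii)] There is a $\theta$-regular sequence with $\dimH\cX(\ba)\ge\theta/(1+\theta)$.
\end{enumerate}
\end{thm}

So part (i) is sharp for $\theta\le1/2$, and on the Lindel\"of hypothesis for all $\theta\in(0,1)$.

\subsubsection*{Relation to earlier methods}
Combining van der Corput's B-process with the Robert--Sargos theorem follows \cite{RT}. Counting by means of moments of the zeta function follows \cite{AEM}. The recursion in \S\ref{sec:rec} is an idea of Heath-Brown \cite{HB18}, which was adapted to finite fields by Banks and Shparlinski \cite{BS} and to real sequences by Kerr and Wang \cite{KW}. In \cite{AEM,KW,RT} such counting is applied to differences of terms of a sequence, in order to bound a variance. Here it is applied to the exceptional parameters themselves. These are few enough for the recursion to lose nothing when $\theta\le1/2$.

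\section{Outline of the proof}

\subsection{Smoothing}
Since $\cX(\ba)$ is symmetric, we take $\alpha>0$. We work with $\lambda=1/\alpha$, restricted to a fixed interval $I=[b,2b]$, $b>0$. Put
\[
M=N^\theta,\qquad T=NM=N^{1+\theta},\qquad \widehat f(\xi)=\int_\R f(u)e(-u\xi)\,du .
\]
A \emph{test function} is a real even $f$ with $\widehat f\in C_c^\infty(\R)$. Define
\[
R_f(\lambda,N)=\frac1N\sum_{1\le x\ne y\le N}\ \sum_{k\in\Z}f\big(N(a_x-a_y-k\lambda)\big).
\]
The Poisson prediction for this is $\widehat f(0)/\lambda$. Implied constants may depend on $\theta,\ba,b,f$ and on the small parameters $\eta,\epsilon$. The value of $\epsilon$ may change from line to line.

\subsection{Step 1}
This is the only step that uses the particular form of the sequence.

\begin{prop}\label{prop:reg}
The sequence $a_n=n^\theta$ is $\theta$-regular. Moreover, \eqref{R2} and \eqref{R3} hold uniformly if $\cE_N$ is replaced by $\cE_{N'}$ with $N'\le N$.
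\end{prop}

\subsection{Step 2}
Now let $\ba$ be any $\theta$-regular sequence. We express the deviation from the Poisson prediction through the values of a single function at the multiples of $\lambda$.

\begin{prop}\label{prop:G}
For each test function $f$ and $N\ge2$ there are an integer $1\le K\ll M$ and a smooth function $G$, both independent of $\lambda$, such that
\[
R_f(\lambda,N)=\frac{\widehat f(0)}\lambda+\sum_{k=1}^KG(k\lambda)+O(N^{-\delta}\log N)\qquad(\lambda\in I),
\]
with $\|G\|_2^2\ll N^{-1+\epsilon}$ and $\|G'\|_2\ll N\|G\|_2$.
\end{prop}

\subsection{Step 3}
We show that the multiples of different $\lambda$ seldom collide. Let $\Lambda\subset I$ be a $1/T$-separated set with $L\ge1$ elements. For real $Q\ge1$ let
\[
\cD(Q)=\#\Big\{1\le k,k'\le Q,\ \lambda,\lambda'\in\Lambda:\ \Big|\log\frac{k\lambda}{k'\lambda'}\Big|\le\frac1T\Big\},
\qquad\phi(Q)=\frac{\cD(Q)}{QL}.
\]

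\begin{prop}\label{prop:count}
Uniformly in $\Lambda$ and $Q$,
\begin{align}
\phi(Q)&\ll T^\epsilon\big(1+L^{3/4}T^{-1/4}\big)+QL/T,\label{c1}\\
\phi(Q)&\ll T^\epsilon(LT)^{1/6}+QL/T.\label{c2}
\end{align}
On the Lindel\"of hypothesis, $\phi(Q)\ll T^\epsilon+QL/T$.
\end{prop}

\subsection{Step 4}
By Steps 2 and 3, each exceptional $\lambda$ uses up its own share of the $L^2$ norm of $G$. This limits their number.

\begin{thm}\label{thm:cover}
Let $0<\eta<\min(\delta,(1-\theta)/2)$. The set
\[
B_N=\big\{\lambda\in I:\ |R_f(\lambda,N)-\widehat f(0)/\lambda|>N^{-\eta}\big\}
\]
can be covered by $O(N^{\kappa+9\eta})$ intervals of length $2/T$, where $\kappa=\kappa(\theta)$. On the Lindel\"of hypothesis one may take $\kappa=\theta$.
\end{thm}

\begin{proof}[Deduction of Theorems \ref{main} and \ref{general}(i)]
Let $N_\ell=\lfloor \exp\sqrt\ell\rfloor$. Then $N_{\ell+1}/N_\ell\to1$, and $\sum N_\ell^{-c}<\infty$ for every $c>0$. Given $d>\kappa/(1+\theta)$, take $\eta$ so small that $\kappa+9\eta<d(1+\theta)$. Since $\sum_\ell N_\ell^{\kappa+9\eta-d(1+\theta)}$ converges, $\limsup_\ell B_{N_\ell}$ has $d$-dimensional Hausdorff measure zero. Hence
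\begin{equation}\label{subseq}
R_f(\lambda,N_\ell)\to\widehat f(0)/\lambda
\end{equation}
for all $\lambda\in I$ outside a set of dimension at most $\kappa/(1+\theta)$.

Take the union of these sets over $b\in\{2^j:j\in\Z\}$ and over the test functions $f_\pm$ of Appendix~\ref{app} with rational $s$ and $\epsilon$. The union is countable, so it obeys the same dimension bound. So does its image under $\lambda\mapsto1/\lambda$.

Let $\lambda=1/\alpha>0$ lie outside the union. By \eqref{subseq} for $f_\pm$, the same limit relation holds for $f=\mathbf 1_{[-s,s]}$ with $s$ rational. This is \eqref{ppc} along $N_\ell$, with $\alpha s$ in place of $s$. The number of pairs $x\ne y\le N$ with $\|\alpha(a_x-a_y)\|\le r$ is non-decreasing in both $N$ and $r$. As $N_{\ell+1}/N_\ell\to1$ and the numbers $\alpha s$ are dense in $(0,\infty)$, we obtain \eqref{ppc} in full. This proves Theorem~\ref{general}(i), and Theorem~\ref{main} follows by Proposition~\ref{prop:reg}.
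\end{proof}

\section{The fourth moment of $\cE_N$ and proof of Proposition~\ref{prop:reg}}

\subsection{Two counting tools}
The following standard lemma converts between mean values and Diophantine inequalities.

\begin{lem}\label{lem:mv}
Let $y_\nu$ be real, let $w_\nu\ge0$ be summable, and let $|c_\nu|\le w_\nu$. For $U>0$ put $\cN=\sum_{|y_\nu-y_\mu|\le1/U}w_\nu w_\mu$. Then for fixed $C\ge1$,
\[
\frac1U\int_{-CU}^{CU}\Big|\sum c_\nu e^{ity_\nu}\Big|^2dt\ll_C\cN\ll\frac1U\int_{-U}^U\Big|\sum w_\nu e^{ity_\nu}\Big|^2dt.
\]
\end{lem}

\begin{proof}
Translating $t$ does not change $|c_\nu|$, so we may take $C=1$. The function $F(u)=(\sin(u/2)/(u/2))^2$ is non-negative, is $\gg1$ on $[-1,1]$, and equals $\int(1-|t|)_+e^{itu}dt$. For the first inequality insert the weight $F(t/U)$, extend the integral to $\R$ and expand the square. For the second, insert $(1-|t|/U)_+$ and expand.
\end{proof}

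\begin{thm}[{Robert--Sargos \cite[Theorem 2]{RoSa}}]\label{thm:RS}
Fix a real $\omega\ne0,1$. For $V\ge2$ and $\gamma>0$, the number of quadruples of integers in $(V,2V]$ with
\[
|m_1^\omega+m_2^\omega-m_3^\omega-m_4^\omega|\le\gamma V^\omega
\]
is $\ll_{\omega,\epsilon}V^\epsilon(V^2+\gamma V^4)$.
\end{thm}

The same bound is trivial for $1/2\le V<2$.

\subsection{Spacing and low frequencies}
Let $a_n=n^\theta$. For $x,y\le N$ we have $N|a_x-a_y|\ge\theta M|x-y|$, so the sum in \eqref{R1} is $\ll N^{1-2\theta}$.

Split $\cE_{N'}$ into the sums
\[
S_X(\xi)=\sum_{X<n\le2X}e(\xi n^\theta),\qquad X=2^{-j}N'\ge1/2,\quad j\ge1 .
\]
The second derivative test \cite[Theorem 2.2]{GK} gives $S_X(\xi)\ll\xi^{1/2}X^{\theta/2}+\xi^{-1/2}X^{1-\theta/2}$. Summing over $X$, we find for $0<\xi\le2N^{1/3}$ that
\[
\xi|\cE_{N'}(\xi)|^2\ll\xi^2N^\theta+N^{2-\theta}\ll N^{5/3}+N^{2-\theta}.
\]
Thus \eqref{R1} and \eqref{R2} hold with $\delta=\min(\theta,1/3)$.

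\subsection{Applying the B-process}
For \eqref{R3} it suffices to show that
\begin{equation}\label{dyadic4}
\int_Y^{2Y}|S_X(\xi)|^4d\xi\ll N^{3+\epsilon}\qquad(N^{1/3}\le Y\le CN,\ \ 1/2\le X\le N).
\end{equation}
Put $W=YX^{\theta-1}$. For $\xi\in[Y,2Y]$, the derivative of $\xi x^\theta$ on $[X,2X]$ is monotone and takes values in $[\theta W/2,2\theta W]$. If $W\le1/4$, the Kusmin--Landau inequality \cite[Theorem 2.1]{GK} gives $S_X(\xi)\ll1/W\le N/Y$. The integral is then $\ll N^4Y^{-3}\le N^3$.

Suppose that $W>1/4$. We use the B-process in the following form \cite[Lemma 3.6]{GK}. If $-h''\asymp F/X^2$, $h'''\ll F/X^3$ and $h^{(4)}\ll F/X^4$ on $[X,2X]$, then
\begin{multline*}
\sum_{X<n\le2X}e(h(n))=\sum_{h'(2X)\le m\le h'(X)}\frac{e(h(x_m)-mx_m-\frac18)}{|h''(x_m)|^{1/2}}\\
+O\big(XF^{-1/2}+\log(2+F/X)\big),
\end{multline*}
where $h'(x_m)=m$. Take $h(x)=\xi x^\theta$ and $F=XW$, so that the error is $O(N^{1/2})$. With $\Theta=1/(1-\theta)$ and $c=(1-\theta)\theta^{\Theta-1}$, we have
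\[
x_m=(\theta\xi/m)^\Theta,\quad h(x_m)-mx_m=c\,\xi^\Theta m^{1-\Theta},\quad |h''(x_m)|=(1-\theta)m/x_m .
\]
Since $Y^\Theta=XW^\Theta$, this yields
\begin{equation}\label{afterB}
S_X(\xi)\ll\Big(\frac XW\Big)^{1/2}\Big|\sum_{m\in I_\xi}\Big(\frac Wm\Big)^{\frac{\Theta+1}2}e\big(c\,\xi^\Theta m^{1-\Theta}\big)\Big|+N^{1/2},
\end{equation}
where $I_\xi$ is a subinterval of $[\theta W/2,2\theta W]$.

Cover the integers of $[\theta W/2,2\theta W]$ by $O(1)$ disjoint intervals $(V,2V]$ with $V\asymp W$ and $V\ge1/2$. We remove the dependence of $I_\xi$ on $\xi$ by the inequality
\[
\Big|\sum_{m\in I_\xi\cap(V,2V]}z_m\Big|\le\int_0^1\Big|\sum_{V<m\le2V}z_me(\beta m)\Big|\min\big(2V,\|\beta\|^{-1}\big)\,d\beta .
\]
Its kernel has integral $O(\log N)$. By H\"older's inequality it remains to bound
\[
\mathcal J=\int_Y^{2Y}\Big|\sum_{V<m\le2V}c_m\,e\big(c\,\xi^\Theta m^{1-\Theta}\big)\Big|^4d\xi
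\]
for coefficients $c_m\ll1$ independent of $\xi$. Substitute $t=2\pi c\,\xi^\Theta$, and apply Lemma~\ref{lem:mv} with $U=Y^\Theta$ to the square of the sum. As $Y^{-\Theta}=W^{1-\Theta}/(XW)$, Theorem~\ref{thm:RS} with $\omega=1-\Theta<0$ gives
\[
\mathcal J\ll N^\epsilon\,Y\big(W^2+W^3/X\big).
\]
By \eqref{afterB}, the integral in \eqref{dyadic4} is $\ll N^\epsilon Y(X^2+XW+N^2)$. Since $XW=YX^\theta\ll N^2$, this proves \eqref{dyadic4} and Proposition~\ref{prop:reg}. \qed

\section{Poisson summation and proof of Proposition~\ref{prop:G}}

Poisson summation in $k$ gives
\[
R_f(\lambda,N)=\frac1{\lambda N^2}\sum_{j\in\Z}g(j/\lambda),\qquad g(\xi)=\widehat f(\xi/N)\big(|\cE_N(\xi)|^2-N\big).
\]
Fix an even smooth $\chi$ with $\mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-2,2]}$. Put $J=N^{1/3}$, $g_0(\xi)=g(\xi)\chi(\xi/J)$ and $g_1=g-g_0$. By \eqref{R2} we have $g_0(\xi)\ll\min(N^2,N^{2-\delta}/|\xi|)$, so
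\begin{equation}\label{low}
\sum_{j\ne0}|g_0(j/\lambda)|+\int_\R|g_0|\ll N^{2-\delta}\log N .
\end{equation}
Also $g_0(0)=\widehat f(0)(N^2-N)$. Applying Poisson summation to $g_1$, we get
\[
R_f(\lambda,N)=\frac{\widehat f(0)}\lambda+\frac1{N^2}\sum_{k\in\Z}\widehat{g_1}(k\lambda)+O(N^{-\delta}\log N).
\]

The term $k=0$ can be absorbed in the error, because \eqref{R1} and \eqref{low} give
\[
\widehat{g_1}(0)=N\sum_{x\ne y}f\big(N(a_x-a_y)\big)-\int_\R g_0\ll N^{2-\delta}\log N .
\]
To treat large $k$, write
\[
\widehat{g_1}(v)=\sum_{x\ne y}\widehat w(v-a_x+a_y),\qquad w(\xi)=\widehat f(\xi/N)\big(1-\chi(\xi/J)\big).
\]
Nine integrations by parts show that $\widehat w(u)\ll N(J|u|)^{-9}$. Choose a positive integer $K\ll M$ with $Kb\ge2\max_{x,y\le N}|a_x-a_y|$. Then $\widehat{g_1}(k\lambda)\ll|k|^{-9}$ for $|k|>K$, and these terms contribute $O(N^{-2})$.

As $g_1$ is even, the required formula holds with $G=2N^{-2}\widehat{g_1}$. The function $g_1$ is supported in $J\le|\xi|\le CN$, with $C$ depending on $f$. Plancherel's theorem therefore gives $\|G'\|_2\ll N\|G\|_2$ and, by \eqref{R3},
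\[
\|G\|_2^2\ll N^{-4}\int_J^{CN}\big(|\cE_N(\xi)|^4+N^2\big)d\xi\ll N^{-1+\epsilon}.
\]
This proves Proposition~\ref{prop:G}. \qed

\section{Proof of Proposition~\ref{prop:count}}

Let $\Pi(t)=\sum_{\lambda\in\Lambda}\lambda^{it}$. The separation of $\Lambda$ gives $L\ll T$ and, by Lemma~\ref{lem:mv},
\begin{equation}\label{Pi}
\int_{-T}^T|\Pi(t)|^2dt\ll TL .
\end{equation}

\subsection{Heath-Brown's recursion}\label{sec:rec}
We use one inequality which increases $Q$ and another which decreases it.

\begin{lem}\label{lem:up}
For $Q\ge1$ we have $\phi(Q)^2\ll Q^\epsilon\phi(Q^2)$.
\end{lem}

\begin{proof}
Let $Z(t)=\sum_{k\le Q}k^{it}$. By Lemma~\ref{lem:mv}, the Cauchy--Schwarz inequality and \eqref{Pi},
\[
\cD(Q)^2\ll\Big(\frac1T\int_{-T}^T|Z\Pi|^2\Big)^2\ll\frac LT\int_{-T}^T|Z^2\Pi|^2 .
\]
The polynomial $Z^2$ has length at most $Q^2$, and its coefficients are $O(Q^\epsilon)$ by the divisor bound. So Lemma~\ref{lem:mv} bounds the right side by $O(Q^\epsilon L\,\cD(Q^2))$. Now divide by $(QL)^2$.
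\end{proof}

\begin{lem}\label{lem:down}
Let $Q_0\ge1$ and $\Phi=\sup_{1\le q\le Q_0}\phi(q)$. For all $Q\ge1$,
\[
\phi(Q)\ll\Phi\log(2Q_0)+\frac L{Q_0}+\frac{QL}T .
\]
\end{lem}

\begin{proof}
We may assume that $Q>Q_0$. In a solution counted by $\cD(Q)$, write $(k,k')=d(u,u')$ with $u,u'$ coprime. Then $(u,u',\lambda,\lambda')$ is again a solution. If its height $\max(u,u')$ lies in $(q/2,q]$, there are at most $2Q/q$ choices for $d$. The heights up to $Q_0$ therefore contribute at most
\[
\sum_{j\ge0:\ q=2^{-j}Q_0\ge1}\frac{2Q}q\,\cD(q)\ll QL\,\Phi\log(2Q_0).
\]

For the larger heights, fix $\lambda$ and $\lambda'$. The real points $(u,u')\in(0,q]^2$ with $|\log(u\lambda/u'\lambda')|\le1/T$ form, together with the origin, a convex set of area $O(q^2/T)$. Order its primitive integer points by slope. Any two consecutive ones span with the origin a triangle of area at least $1/2$, and these triangles have disjoint interiors. Hence there are $O(1+q^2/T)$ primitive points. The heights above $Q_0$ thus contribute
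\[
\ll L^2\sum_{j\ge0:\ q=2^{-j}Q>Q_0}\frac Qq\Big(1+\frac{q^2}T\Big)\ll L^2\Big(\frac Q{Q_0}+\frac{Q^2}T\Big).
\]
Dividing by $QL$ gives the lemma.
\end{proof}

Choose $Q_0=(LT)^{1/4}$ and put $B=L^{3/4}T^{-1/4}$. Then $L/Q_0=B$ and $Q_0^2L/T=B^2$. For $1\le q\le Q_0$ the two lemmas give
\[
\phi(q)^2\ll T^\epsilon\phi(q^2)\ll T^\epsilon(\Phi+B+B^2).
\]
Taking the supremum over $q$, we find that $\Phi\ll T^\epsilon(1+B)$. A further application of Lemma~\ref{lem:down} proves \eqref{c1}.

\subsection{Using the zeta function}
Apply Lemma~\ref{lem:mv} with the weights $e^{-k/Q}$, which are $\gg1$ for $k\le Q$. It gives
\[
\cD(Q)\ll\frac1T\int_{-T}^T\Big|\sum_{k\ge1}e^{-k/Q}k^{it}\Big|^2|\Pi(t)|^2dt .
\]
The sum over $k$ equals $\frac1{2\pi i}\int_{(2)}\zeta(s-it)\Gamma(s)Q^sds$. Moving the contour to $\operatorname{Re}s=1/2$ shows that it is
\[
\Gamma(1+it)Q^{1+it}+O\big(Q^{1/2}\zeta^*(t)\big),\qquad
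\zeta^*(t)=\int_\R\big|\zeta\big(\tfrac12+i(u-t)\big)\big|e^{-|u|}du .
\]
Since $|\Pi|\le L$, we obtain
\begin{equation}\label{twisted}
\phi(Q)\ll\frac{QL}T+\frac1{TL}\int_{-T}^T\zeta^*(t)^2|\Pi(t)|^2dt .
\end{equation}
On the Lindel\"of hypothesis $\zeta^*(t)\ll T^\epsilon$ in this range, and \eqref{Pi} gives the conditional bound.

Unconditionally, Heath-Brown \cite{HB78} proved that $\int_0^U|\zeta(\frac12+it)|^{12}dt\ll U^2\log^{17}U$ for $U\ge2$. By H\"older's inequality, $\int_{-T}^T\zeta^*(t)^{12}dt\ll T^{2+\epsilon}$. Also $\int_{-T}^T|\Pi|^{12/5}\ll TL^{7/5}$, by \eqref{Pi} and $|\Pi|\le L$. The integral in \eqref{twisted} is therefore
\[
\ll(T^{2+\epsilon})^{1/6}(TL^{7/5})^{5/6}\ll T^\epsilon(TL)^{7/6}.
\]
This proves \eqref{c2}, and with it Proposition~\ref{prop:count}. \qed

\section{Proof of Theorem~\ref{thm:cover}}

We may assume that $N$ is large and $B_N$ is non-empty. Let $\Lambda$ be a maximal $1/T$-separated subset of $B_N$. The intervals of radius $1/T$ about its points cover $B_N$, so it is enough to bound $L=\#\Lambda$.

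Since $\eta<\delta$, Proposition~\ref{prop:G} gives $\sum_{k\le K}|G(k\lambda)|\ge N^{-\eta}/2$ for every $\lambda\in\Lambda$. Hence for some $Q\in[1,K]$,
\begin{equation}\label{large}
\sum_{\lambda\in\Lambda}\ \sum_{Q/2<k\le Q}|G(k\lambda)|\gg\frac{LN^{-\eta}}{\log N}.
\end{equation}
Partition $[bQ/2,\infty)$ into intervals $U$ of length $\Delta=bQ/(2T)$. Let $n_U$ be the number of pairs $(k,\lambda)$ in \eqref{large} with $k\lambda\in U$. The logarithms of two points of $U$ differ by at most $1/T$, so
\[
\sum_Un_U^2\le\cD(Q)=QL\,\phi(Q).
\]
Moreover $\sup_U|G|^2\le\Delta^{-1}\int_U|G|^2+2\int_U|GG'|$. As $Q\ll M$, it follows that
\[
\sum_U\sup_U|G|^2\ll\Big(\frac TQ+N\Big)N^{-1+\epsilon}\ll\frac{MN^\epsilon}Q .
\]
The left side of \eqref{large} is at most $\sum_Un_U\sup_U|G|$. The Cauchy--Schwarz inequality now gives
\[
L\ll N^{2\eta+\epsilon}M\,\phi(Q).
\]

We insert Proposition~\ref{prop:count}. The term $QL/T$ contributes $O(LN^{2\eta+\theta-1+\epsilon})$. This is $o(L)$ for small $\epsilon$, because $2\eta<1-\theta$, so it can be dropped. From \eqref{c1} we get $L\ll N^{2\eta+\epsilon}M(1+L^{3/4}T^{-1/4})$, that is,
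\[
L\ll N^{\theta+2\eta+\epsilon}+N^{3\theta-1+8\eta+\epsilon}.
\]
From \eqref{c2} we get $L^{5/6}\ll N^{2\eta+\epsilon}MT^{1/6}$, that is,
\[
L\ll N^{(7\theta+1+12\eta)/5+\epsilon}.
\]
On the Lindel\"of hypothesis we get $L\ll N^{\theta+2\eta+\epsilon}$. Since
\[
\kappa(\theta)=\min\big\{\max(\theta,3\theta-1),\,(7\theta+1)/5\big\},
\]
the theorem follows. \qed

\section{Proof of Theorem~\ref{general}(ii)}

We alter $n^\theta$ on a sparse family of blocks, inserting random translates of rescaled squares. The factorisation of $m^2-m'^2$ will produce the exceptional dilations.

\subsection{The construction}
Let $P_1$ be a large integer and $P_{i+1}=P_i^3$. At stage $i$ write $P=P_i$, $A=\lfloor P^\theta\rfloor$ and $H=\lfloor P/A\rfloor$. On the block $P<n\le P+HA$ set
\[
a_{P+(h-1)A+m}=c_h+\frac{m^2}A\qquad(1\le h\le H,\ 1\le m\le A),
\]
with $c_h\in[0,A]$ to be chosen. The indices with a given $h$ form a \emph{row}. Outside the blocks set $a_n=n^\theta$. Thus $0\le a_n\le2n^\theta$ for all $n$.

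We claim that the $c_h$ can be chosen so that, with constants independent of $i$,
\begin{gather}
\sum_{h\le H'}e(\xi c_h)\ll\sqrt{H\log P}+H\min\Big(1,\frac1{\xi A}\Big)\qquad(H'\le H,\ 0<\xi\le P^4),\label{r1}\\
\sum_{x,y}(1+P|a_x-a_y|)^{-2}\ll P/A .\label{r2}
\end{gather}
In \eqref{r2}, $x$ runs over the block, and $y\le4^{1/\theta}P$ lies outside the row of $x$.

To see this, take the $c_h$ independent and uniform. Each term in \eqref{r1} has mean $O(\min(1,1/(\xi A)))$. For a suitable constant, Hoeffding's inequality shows that \eqref{r1} fails for given $\xi$ and $H'$ with probability at most $P^{-10}$. The sum has derivative $O(P)$ in $\xi$, so it suffices to check $\xi\in P^{-2}\Z$. Thus \eqref{r1} holds with probability $1-O(P^{-3})$. Each term in \eqref{r2} has mean at most $2/(PA)$, since $a_x$ is independent of $a_y$ and uniform on an interval of length $A$. By Markov's inequality, \eqref{r2} holds with probability at least $1/2$. This proves the claim.

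\subsection{Regularity}
Let $P_i\le N<P_{i+1}$ with $i$ large, and keep the notation of stage $i$. The earlier blocks contain $O(P^{1/3})$ indices in all.

We first check \eqref{R1}. Pairs of unaltered terms contribute $O(N^{1-2\theta})$. Pairs from the earlier blocks contribute $O(P^{2/3})$. Pairs with one unaltered term and one from an earlier block contribute $O(P^{1/3})$, since the unaltered terms are $\gg1/N$ apart. Within a row $|a_x-a_y|\ge|x-y|/A$, so pairs from the same row contribute $O(A^2/P)$. The other pairs with $x$ in the current block are covered by \eqref{r2}, unless $y>4^{1/\theta}P$. In that case $|a_x-a_y|\ge1$, and the total is $O(1)$. All these bounds are $O(N^{1-\delta})$ for small $\delta$.

We turn to \eqref{R2} and \eqref{R3}. Up to $O(P^{1/3})$, the sum $\cE_N$ is a signed combination of three partial sums of $e(\xi n^\theta)$ and the sum $\Sigma(\xi)$ over the indices $n\le N$ of the current block. Proposition~\ref{prop:reg} deals with the first three. Put $\vartheta_X(\xi)=\sum_{m\le X}e(\xi m^2/A)$. The sum $\Sigma$ consists of complete rows and one partial row, of length $A'$ say. By \eqref{r1}, for $0<\xi\le P^4$,
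\[
\Sigma(\xi)\ll\sqrt{H\log P}\,\big(|\vartheta_A(\xi)|+|\vartheta_{A'}(\xi)|\big)+P\min\Big(1,\frac1{\xi A}\Big).
\]
For $X\le A$, the second derivative test and the divisor bound give
\[
|\vartheta_X(\xi)|^2\ll A(\xi+1/\xi),\qquad\frac1A\int_0^A|\vartheta_X(\xi)|^4d\xi\ll A^{2+\epsilon}.
\]
The first estimate shows that $\xi|\Sigma(\xi)|^2\ll N^{5/3}\log N+N^{2-\theta}$ for $\xi\le2N^{1/3}$. Since $\vartheta_X$ has period $A\le N$, the second shows that
\[
\int_{N^{1/3}}^{CN}|\Sigma|^4\ll N^{1+\epsilon}H^2A^2+P^4/N\ll N^{3+\epsilon}.
\]
Hence $\ba$ is $\theta$-regular.

\subsection{Exceptional dilations}
At stage $i$ put $\rho_i=1/(AP\log P)$. Suppose that $\lambda\in[1/2,1]$ and
\begin{equation}\label{approx}
|\lambda-q/A|\le\rho_i\quad\text{for some integer }q\in[A/2,A].
\end{equation}
If $x,y$ lie in one row, in positions $m\ne m'$ with $m+m'=q$, then $a_x-a_y=(m-m')q/A$. Hence
\[
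\|(a_x-a_y)/\lambda\|\le2A\rho_i=\frac2{P\log P}.
\]
There are at least $H(q-2)\ge P/3$ such ordered pairs, all with $x,y\le2P$. So if \eqref{approx} holds at infinitely many stages, then for $\alpha=1/\lambda$ the expression in \eqref{ppc} has upper limit at least $1/6$ for every $s>0$. Taking $s<1/12$ shows that $\alpha\in\cX(\ba)$.

Finally we use the mass transference principle \cite[Theorem 3]{BV}. It states that if $0<d<1$, $r_j\to0$, and almost every point of a compact interval lies in infinitely many of the balls $B(z_j,r_j^d)$, with centres in the interval, then the points of the interval lying in infinitely many $B(z_j,r_j)$ form a set of dimension at least $d$. For $d<\theta/(1+\theta)$ and large $i$ we have $\rho_i^d>1/A$, so the balls $B(q/A,\rho_i^d)$ of stage $i$ cover $[1/2,1]$. It follows that $\dimH\cX(\ba)\ge\theta/(1+\theta)$. \qed

\appendix
\section{Construction of $f_\pm$}\label{app}

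Given $s,\epsilon>0$, we need test functions with $f_-\le\mathbf 1_{[-s,s]}\le f_+$ and $|\widehat{f_\pm}(0)-2s|<\epsilon$. The Beurling--Selberg construction \cite{Vaaler} provides even integrable functions $S_-\le\mathbf 1_{[-s,s]}\le S_+$ with compactly supported Fourier transforms and integrals $2s\pm\epsilon/2$. Let $\psi$ be the square of the Fourier transform of an even, smooth, compactly supported probability density. Then $0\le\psi\le1=\psi(0)$ and $\widehat\psi\in C_c^\infty(\R)$. For small $\tau>0$ put
\[
f_-(u)=S_-(u)\psi(\tau u),\qquad f_+(u)=\frac{S_+(u)\psi(\tau u)}{\min_{|v|\le s}\psi(\tau v)}.
\]
These are test functions with $f_-\le\mathbf 1_{[-s,s]}\le f_+$. By dominated convergence their integrals tend to those of $S_\pm$ as $\tau\to0$, so any sufficiently small $\tau$ will do.

\end{document}
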